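\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\begin{document}
\title{\Large\bf Superintegrable Benenti systems:\\ classification, exact solutions and spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an $n$-dimensional Benenti system with a metric of constant curvature and a rational separation curve is either of Richelot type, and then maximally superintegrable, or has no integrals independent of the $n$ St\"ackel ones that are algebraic or polynomial in the momenta. For all flat superintegrable systems of this class we solve the Hamilton--Jacobi and Schr\"odinger equations in closed form. When the singularities of the potential are absent or repulsive, we also find the evolution operator and the spectrum. Anharmonic oscillators serve as an illustration.
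\end{abstract}

\section{Introduction}

A Hamiltonian system with $n$ degrees of freedom is {\em maximally superintegrable} if it has $2n-1$ functionally independent integrals of motion, which are normally required to be polynomial in the momenta, or at least algebraic. The oscillator and the Coulomb problem suggest that such systems should be exactly solvable in quantum mechanics as well. There is much evidence for this in two and three dimensions, see the survey \cite{mpw}, and considerably less for arbitrary $n$.

The Benenti systems \cite{ben} are a natural testing ground. Their simplest representatives are
\begin{equation}\label{mono}
H=E_{m,1}+\sum_{k\ne0}c_kV_1^{(k)},\qquad 0\le m\le n,
\end{equation}
where $E_{m,1}$ is the kinetic energy of a flat, in general indefinite, metric, the $V_1^{(k)}$ are the basic separable potentials, and the sum is finite. Sergyeyev \cite{ser} solved the Hamilton--Jacobi and Schr\"odinger equations for (\ref{mono}) when the sum is confined
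\[
\mbox{either to}\quad 1\le k\le (n-m)/2\qquad\mbox{or to}\quad -m/2\le k\le-1,
\]
and treated one cubic potential in dimensions $n\le5$ case by case. His method needs many cyclic coordinates.

Superintegrability is known in a larger range. B\l aszak and Sergyeyev \cite{bs} and B\l aszak and Marciniak \cite{bm} gave sufficient conditions. The latter paper also admits general metrics of constant curvature and quantizes the integrals, but explicitly leaves spectral theory aside. The widest sufficient condition known to us is Tsiganov's \cite{ts}, which rests on the integrals of Abel's equations found by Richelot and Jacobi \cite{rich,jac}; see \cite{kkm,vol} for related families. For (\ref{mono}) it allows
\begin{equation}\label{range}
-m\le k\le n-m+1 .
\end{equation}
The loss of superintegrability once Richelot's formulas cease to apply is asserted for one example in \cite{ts}, but we know of no proof that the condition is necessary.

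In the present work we obtain three results.
\begin{itemize}
\item The condition is necessary. When it fails, there is not a single additional integral of any order (Theorem~\ref{th1}).
\item Every flat system satisfying it is exactly solvable (Theorem~\ref{th2}). For (\ref{mono}) this covers arbitrary combinations of all $n+1$ potentials in (\ref{range}), for every $n\ge2$. By Theorem~\ref{th1}, no superintegrable Hamiltonian of the form (\ref{mono}) is left out.
\item For real nonsingular or repulsive potentials the time evolution and the spectrum can be found exactly (Theorem~\ref{th3}). The eigenfunctions in \cite{ser} are never square integrable, whereas for $c_{n-m+1}>0$ we obtain a basis of bound states.
\end{itemize}

The first result comes from the monodromy of the periods of the separation curve. The other two rest on a splitting of the Hamiltonian into one-dimensional oscillators whose coordinates are truncated power series. Such series were used for Toda systems by Lau \cite{lau}. A general classical theory of quadratic integrals with Jordan blocks, including the Hamilton--Jacobi equation, is due to Bolsinov, Konyaev and Matveev \cite{bkm}, so the main novelty of Theorem~\ref{th2} is its quantum part. Series of length two give Hamiltonians of the type solved by Robert and Smilga \cite{rs}, whose exact quasiclassical wave functions and partial Fourier transform we extend to any length. For other two-dimensional models with indefinite kinetic energy and point spectrum see \cite{def}.

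\section{Preliminaries}

Let $n\ge2$, let $f$ be a monic polynomial of degree $m\le n+1$, and let $U$ be a rational function. In canonical coordinates $(\lambda,\mu)$ the separation relations
\begin{equation}\label{sep}
\sum_{r=1}^nH_r\lambda_i^{n-r}=\tfrac12f(\lambda_i)\mu_i^2+U(\lambda_i),\qquad i=1,\dots,n,
\end{equation}
define $n$ independent functions $H_r$ in involution. Throughout, $f$ and $U$ are the same for all $i$. The Hamiltonian is
\[
H=H_1=\sum_{i=1}^n\frac{\frac12f(\lambda_i)\mu_i^2+U(\lambda_i)}{\Delta_i},\qquad \Delta_i=\prod_{j\ne i}(\lambda_i-\lambda_j).
\]
Its metric $\sum_i\Delta_i\,d\lambda_i^2/f(\lambda_i)$ is flat for $m\le n$ and has constant curvature for $m=n+1$. The Hamiltonians (\ref{mono}) correspond to
\begin{equation}\label{monoU}
f=\xi^m,\qquad U=\sum_{k>0}\left(c_k\xi^{n-1+k}+c_{-k}\xi^{-k}\right).
\end{equation}
We say that $H$ is of {\em Richelot type} if
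\begin{equation}\label{R}
fU\ \mbox{is a polynomial of degree at most}\ 2n .
\end{equation}
For (\ref{monoU}) this means that $c_k=0$ outside the range (\ref{range}).

For $h=(h_1,\dots,h_n)\in\C^n$ put $h(\xi)=\sum_rh_r\xi^{n-r}$, and let
\[
R=2f\cdot(h-U),\qquad Q(\xi)=\prod_{i=1}^n(\xi-\lambda_i)=\sum_{i=0}^nq^i\xi^{n-i},\qquad y_i=f(\lambda_i)\mu_i .
\]
On the level set $H_r=h_r$ the points $(\lambda_i,y_i)$ lie on the curve $y^2=R(\xi)$, and $\dot\lambda_i=y_i/\Delta_i$. Differentiating (\ref{sep}) in $\mu_j$ shows that the matrix $(y_j^{-1}\p H_r/\p\mu_j)$ is inverse to $(\lambda_i^{n-r})$. So the forms $\sum_i\lambda_i^{n-r}d\lambda_i/y_i$ are dual to the Hamiltonian vector fields of the $H_r$. For any function $F$ we therefore have, on the level set,
\begin{equation}\label{dF}
dF=\sum_{r=1}^n\{F,H_r\}\sum_{i=1}^n\frac{\lambda_i^{n-r}d\lambda_i}{y_i}.
\end{equation}

\section{A criterion for superintegrability}

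\begin{theorem}\label{th1}
{\rm(i)} If (\ref{R}) holds, then $H$ has $2n-1$ functionally independent rational integrals of degree at most two in the momenta.

{\rm(ii)} If (\ref{R}) fails, let $F$ be an integral of $H$ that is either algebraic in $(\lambda,\mu)$, or polynomial in $\mu$ with locally defined analytic coefficients. Then $F$ is a function of $H_1,\dots,H_n$.
\end{theorem}

Part (i) is the result of \cite{rich,jac,ts}. We include a short proof which covers multiple roots of $f$ and functional independence. All variables in this section are complex.

\subsection{Proof of part (i)}

Let $\rho$ be the coefficient of $\xi^{2n}$ in $R$. It is a constant or an affine function of $H$. The time derivative $\dot Q$ equals $-y_i$ at $\xi=\lambda_i$, so $\dot Q^2-R=QK$ for a polynomial $K=-\rho\xi^n+\cdots$. Differentiation gives $\dot Q(2\ddot Q-K)=Q\dot K$. Since $Q$ and $\dot Q$ are generically coprime, $2\ddot Q-K=\rho Q$ and $\dot K=\rho\dot Q$. Thus
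\begin{equation}\label{third}
R=\dot Q^2-2Q\ddot Q+\rho Q^2,\qquad \dddot Q=\rho\dot Q .
\end{equation}
Hence the functions
\[
M^{ij}=\dot q^i\dot q^j-q^i\ddot q^j-q^j\ddot q^i+\rho q^iq^j,\qquad 0\le i,j\le n,
\]
which have degree at most two in the momenta, are conserved.

They form the Gram matrix of the vectors $v^i=(q^i,\dot q^i,\ddot q^i)$ for a nondegenerate form on $\C^3$ determined by $\rho=M^{00}$. These vectors generically span $\C^3$. Indeed, if $\lambda_1$ is a simple zero of $R$ and $y_2\ne0$, then $\dot Q(\lambda_1)=0$, $\dot Q(\lambda_2)\neq0$ and, by (\ref{third}), $\ddot Q(\lambda_1)\ne0$, so $Q,\dot Q,\ddot Q$ are linearly independent. Therefore $M$ determines the $v^i$ up to an isometry fixing $v^0=(1,0,0)$, and such isometries form a one-dimensional group. As $(q,\dot q)$ are local coordinates, the map $M$ has generic rank $2n-1$. \qed

\subsection{Proof of part (ii)}

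Let $\Sigma$ consist of $\infty$, the zeros of $f$ and the poles of $U$. By {\em roots} we mean zeros of $h-U$ outside $\Sigma$. For $h$ in a Zariski open set $\cB\subset\C^n$ there are $d$ distinct roots, where $d$ is $\max(n-1,\deg U)$ plus the number of finite poles of $U$, counted with multiplicity. Since (\ref{R}) fails, $U$ is not a polynomial of degree less than $n$, so $d\ge n$.

For $h\in\cB$ let $C_h$ be the compact Riemann surface of $y^2=R$, and let $C_h^\circ$ be $C_h$ without the unramified points over $\Sigma$. The forms $\xi^jd\xi/y$ are odd in $y$ and so have no residues at ramification points. Their periods are thus defined on $H_1(C_h^\circ,\mathbb Q)$.

\medskip\noindent{\em Step 1. There is a holomorphic form $\eta=g(\xi)d\xi/y$ on $C_h$, with $g$ independent of $h$, such that}
\begin{equation}\label{trace}
\sum_i g(\lambda_i)\dot\lambda_i/y_i=\sum_ig(\lambda_i)/\Delta_i\not\equiv0 .
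\end{equation}

The genus $\mathsf g$ of $C_h$ is positive, because there are at least three branch points. This is clear if $d\ge3$. If $d=2$, then $n=2$, and (\ref{R}) can fail in only two ways. Either $U$ has a simple pole at a point where $f\ne0$, or $U$ is quadratic and $f$ is cubic. The pole, respectively $\infty$, is then a third branch point.

Write $R=R_1R_2^2$, where $R_1$ is a squarefree polynomial and $R_2$ is rational and independent of $h$. The forms $\xi^jR_2\,d\xi/y$ with $0\le j<\mathsf g$ are holomorphic. If $fU$ has a finite pole, so does $R_2$, and we take $g=R_2$. Otherwise $\deg R\ge2n+1$, and $g=\xi^{\mathsf g-1}R_2$ has degree at least $\frac12\deg R-2>n-2$. In neither case is $g$ a polynomial of degree at most $n-2$. Hence its divided difference (\ref{trace}) does not vanish identically.

\medskip
In Steps 2--4 we assume that $F$ is a rational integral. Then so are $a_r=\{F,H_r\}$, and $a_1=0$. By (\ref{dF}) we must show that all the $a_r$ vanish. Let $\mathcal X$ be the Zariski open part of the phase space on which $F$ is regular, the $\lambda_i$ are distinct and outside $\Sigma$, the $y_i$ and (\ref{trace}) are nonzero, and $h=(H_1,\dots,H_n)\in\cB$. To $P\in\mathcal X$ we attach the form
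\[
\alpha_P=\sum_{r=2}^na_r(P)\,\xi^{n-r}d\xi/y\quad\mbox{on } C_h .
\]
For a small ball in $\cB$, let $\Lambda\subset H_1(C_h^\circ,\mathbb Q)$ consist of the classes $\gamma$ such that $\oint_\gamma\alpha_P=0$ for all $P$ over this ball. The part of $\mathcal X$ over a ball is connected, being the complement of a proper analytic subset in a bundle with fibre $C_h^n$. By the identity theorem, $\Lambda$ is preserved by transport along all paths in $\cB$.

\medskip\noindent{\em Step 2. Some $\gamma\in\Lambda$ has a nonzero image in $H_1(C_h,\mathbb Q)$.}

Let $Z$ be the Zariski closure of the germ of the trajectory through $P$. The integrals $H_r$, $F$ and $a_r$ are constant on $Z$. The Hamiltonian vector field is tangent to $Z$, so by (\ref{trace}) the form $\sum_ig(\lambda_i)d\lambda_i/y_i$ is nonzero on $Z$. It is then nonzero on some irreducible algebraic curve in $Z$. Let $\Gamma$ be the smooth compact model of that curve, with projections $\varphi_i:\Gamma\to C_h$.

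The holomorphic form $\sum_i\varphi_i^*\eta\neq0$ has a nonzero period along some loop $\ell$, which can be moved off any finite set. On the other hand, $\sum_i\varphi_i^*\alpha_P=dF|_\Gamma=0$ by (\ref{dF}). The integral cycle $\gamma=\sum_i\varphi_{i*}\ell$ thus satisfies $\oint_\gamma\eta\ne0$ and $\oint_\gamma\alpha_P=0$.

So a small ball in $\mathcal X$ is covered by the countably many analytic sets $\{\oint_\gamma\alpha_P=0\}$, where $\gamma$ has a nonzero image in $H_1(C_h,\mathbb Q)$. By Baire's theorem one of them is the whole ball, and the corresponding $\gamma$ lies in $\Lambda$.

\medskip\noindent{\em Step 3. $\Lambda$ contains a cycle that vanishes when two roots collide.}

Fix generic $h_1,\dots,h_{n-1}$ and put $\phi=U-\sum_{r<n}h_r\xi^{n-r}$. This function has degree $d$ and a pole at $\infty$, and the roots solve $\phi=h_n$. Call a finite point {\em special} if it is a zero of $\phi'$, or a zero of $f$ that is not a pole of $\phi$. Since $h_{n-1}$ enters $\phi'$ as an additive constant, the zeros of $\phi'$ are simple and lie outside $\Sigma$. The value of $\phi$ at a special point $\xi$ has derivative $-\xi$ in $h_{n-1}$, so the special values are distinct.

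Join $h_n$ to the special values by arcs that meet only at $h_n$, forming a tree $Y$. Over the disc $\mathbb{CP}^1\setminus Y$ the map $\phi$ can be branched only at $\infty$. The complement of the graph $\phi^{-1}(Y)$ is therefore a disjoint union of discs, each containing one pole of $\phi$ and no other branch point of $C_h$. Hence this graph is connected, and its preimage in $C_h$ also has a complement made of discs. Every class in $H_1(C_h,\mathbb Q)$ is thus represented by a cycle on that preimage, and we may take the cycle odd under $y\mapsto-y$.

Each edge of $\phi^{-1}(Y)$ starts at a root. Its other end is free, except at a zero of $\phi'$, where two edges meet. Consequently the odd cycles are spanned by the closed curves $\delta$ lying over
\begin{itemize}
\item[(A)] an arc that joins two roots through a zero of $\phi'$, or
\item[(B)] an edge that joins a root to a special zero of $f$ of odd multiplicity.
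\end{itemize}
When $h_n$ goes around the corresponding special value, the arc makes a half turn in case (A) and a full turn in case (B). By the Picard--Lefschetz formula \cite{agv} the monodromy on $H_1(C_h^\circ,\mathbb Q)$ is $\gamma\mapsto\gamma\pm(\gamma\cdot\delta)\delta$ or $\gamma\mapsto\gamma\pm2(\gamma\cdot\delta)\delta$, respectively. So $\delta\in\Lambda$ as soon as $\gamma\cdot\delta\ne0$ for some $\gamma\in\Lambda$.

The intersection form of $C_h$ is nondegenerate, so Step 2 gives one such $\delta$. Suppose it has type (B). The graph is connected and $d\ge2$, so its root is also an end of an arc of type (A). The two curves meet once, transversally, and the curve of type (A) lies in $\Lambda$ too.

\medskip\noindent{\em Step 4. All the $a_r$ vanish.}

Let $\cB_0$ be the set of $h$ with one double root and $d-2$ simple roots. It is connected, being the image of a Zariski open subset of the irreducible variety
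\[
\{(\xi,h):\ \xi\notin\Sigma,\ h(\xi)=U(\xi),\ h'(\xi)=U'(\xi)\}.
\]
Near each point of $\cB_0$ there is a vanishing cycle, the lift of a small circle around the colliding roots. Whether it belongs to $\Lambda$ is a locally constant property on $\cB_0$. By Step 3, all these cycles belong to $\Lambda$.

Now let $h(\xi)$ interpolate $U$ at nodes $\xi_1,\dots,\xi_n$. As $d\ge n$, all points of $\cB$ and $\cB_0$ arise in this way. So generic nodes give $h\in\cB$, and generic nodes with $\xi_j=\xi_{j+1}$ give $h\in\cB_0$. Choose $\xi_0\notin\Sigma$ with $U^{(n)}(\xi_0)\ne0$, and generic nodes $\xi_j=\xi_0+\epsilon(j+o(1))$ with $\epsilon\to0$. The other roots stay away from $\xi_0$. The cycles $\delta_j$ over the segments $[\xi_j,\xi_{j+1}]$ vanish when the two nodes are brought together, so $\delta_1,\dots,\delta_{n-1}\in\Lambda$.

With $\xi=\xi_0+\epsilon s$, the function $\epsilon^{-n}R$ tends to a nonzero multiple of $\prod_{i=1}^n(s-i)$. After a rescaling of rows and columns, the matrix of periods of the forms $(\xi-\xi_0)^kd\xi/y$ along the $\delta_j$ therefore tends to
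\[
\int_j^{j+1}s^k\prod_{i=1}^n|s-i|^{-1/2}\,ds,\qquad 1\le j\le n-1,\quad 0\le k\le n-2 .
\]
Its determinant is the integral of a positive Vandermonde determinant against a positive weight. Hence for an open set of $h$
\begin{equation}\label{inj}
\oint_{\delta_j}\alpha_P=0\quad(j=1,\dots,n-1)\qquad\Longrightarrow\qquad a_2(P)=\dots=a_n(P)=0 .
\end{equation}
This proves (ii) for rational $F$. The algebraic case follows, because the coefficients of the minimal polynomial of an algebraic integral are rational integrals.

\medskip\noindent{\em Step 5. Integrals polynomial in the momenta.}

We show by induction on the degree $k$ that such an integral $F$ commutes with all the $H_r$. For $k=0$ it is a constant. In general $\{F,H\}=0$ is a triangular system of inhomogeneous Killing equations for the coefficients of $F$, and so a linear system of finite type over $\C(\lambda)$. Near a generic point its solutions generate a Picard--Vessiot extension. The elements fixed by the identity component $G^0$ of the Galois group are exactly the algebraic ones \cite{vps}.

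The leading term of $F$ is a Killing tensor. In constant curvature it is a polynomial in Killing vectors \cite{tho}, and these are algebraic in $\lambda$ by Proposition~\ref{split} and the remark after its proof. So for $\chi\in G^0$ the integral $\chi F-F$ has degree less than $k$ and commutes with the $H_r$. Thus the integrals $a_r=\{F,H_r\}$ are fixed by $G^0$. They are algebraic, and hence locally constant on the level sets.

Take $h$ as in Step 4, with $\xi_0$ the first coordinate of a generic point of the domain of $F$. Keep $(\lambda_i,y_i)$ fixed for $i\ge2$, and let $(\lambda_1,y_1)$ range over the connected part of $C_h$ above a small disc containing the nodes. There the $a_r$ are constant, $F$ is single-valued, and $dF=\alpha_P$ by (\ref{dF}). So (\ref{inj}) gives $a_r=0$ on an open set, and hence everywhere. \qed

\section{Flat coordinates and exact solvability in $n$ dimensions}

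From now on $m\le n$ and (\ref{R}) holds. The quantum Hamiltonian $\cH$ is obtained by replacing the kinetic energy with $-\frac12$ times the Laplace--Beltrami operator.

We attach a {\em block} to each zero $a$ of $f$ and to $a=\infty$. For finite $a$ its size $N=N_a$ is the multiplicity of $a$, and $z=\xi-a$. For $a=\infty$ we put $N=n-m$ and $z=1/\xi$. The sizes add up to $n$. Let $[z^j]$ denote the coefficient of $z^j$, and write $\av{\cdot}=[z^{N-1}]$. The coordinates $x_0,\dots,x_{N-1}$ of a block are the first $N$ coefficients of the series $x(z)=\sum_jx_jz^j$ defined by
\begin{equation}\label{coord}
z^NQ/f=-\tfrac14x(z)^2\quad(a\ne\infty),\qquad z^NQ/f=\left(1+\tfrac12zx(z)\right)^2\quad(a=\infty).
\end{equation}
They are in general complex. Flat coordinates for these metrics are known \cite{nat,mb}. For $f=\xi^m$ ours are the coordinates $r^i$ used in \cite{ser}: $x_j=r^{j+1}$ for $a=\infty$, and $x_j=r^{n-j}$ for $a=0$.

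By (\ref{R}) the function $b(z)=z^{2N}U/f$ is regular at $z=0$ in every block. Let $\beta$ be the coefficient of $\xi^{2n}$ in $fU$, so that $\beta=b(0)$ for $a=\infty$. Put
\begin{equation}\label{W}
W(x,z)=\begin{cases}\frac14\beta x^2+4b(z)x^{-2},&a\ne\infty,\\[1mm]
z^{-2}\left(b(z)(u^{-2}-1)+\beta(u^2-1)\right),\quad u=1+\frac12zx,&a=\infty .\end{cases}
\end{equation}
The second expression is regular at $z=0$. Its Taylor coefficients are polynomials in $x$, and $W(x,0)=\beta x^2-b'(0)x$.

\begin{prop}\label{split}
Up to an additive constant, which we drop, $H=\sum_aH^a$, where
\begin{equation}\label{block}
H^a=\av{\tfrac12p(z)^2+W(x(z),z)},\qquad p(z)=\sum_{j=0}^{N-1}p_jz^j ,
\end{equation}
and $p_j$ is the momentum conjugate to $x_{N-1-j}$. A block of size zero contributes nothing.
\end{prop}

\begin{proof}
Let $\Psi=Q/f$, and let $d$ act on the $\lambda_i$ only. The metric and the potential are the sums of the residues at $\xi=\lambda_1,\dots,\lambda_n$ of
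\[
(d\Psi)^2/\Psi\qquad\mbox{and}\qquad (U/f)/\Psi+\beta\Psi ,
\]
respectively. So each is minus the sum of the residues at the points $a$. By (\ref{coord}), every $a$ contributes $\av{dx(z)^2}=\sum_jdx_jdx_{N-1-j}$ to the metric. In particular the $n$ functions $x_j$ are indeed coordinates. A finite $a$ contributes $\av{W}$ to the potential, and $a=\infty$ contributes $[z^{N+1}](bu^{-2}+\beta u^2)=\av{W}+[z^{N+1}]b$.
\end{proof}

For $m=n+1$ the same computation, with the finite blocks only, identifies the metric with that of the quadric $\sum_a\av{x(z)^2}=-4$ in a flat space. In both cases the Killing vectors are algebraic in $\lambda$, as was used in Step 5.

Only the terms of $b$ of degree at most $N-1$ (for $a\neq\infty$) or $N$ (for $a=\infty$) enter (\ref{block}), and we discard the others. For (\ref{mono}) the additive constant is zero, $\beta=c_{n-m+1}$, and
\[
b=\sum_{k=1}^{m}c_{-k}z^{m-k}\quad(a=0),\qquad b=\sum_{k=1}^{n-m+1}c_kz^{n-m+1-k}\quad(a=\infty).
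\]

In each block define operators $\cI_0,\dots,\cI_{N-1}$ by
\[
-\tfrac12D^2+W(x(z),z)=\sum_{j=0}^{N-1}\cI_jz^j\pmod{z^N},\qquad D=\sum_{j=0}^{N-1}z^{N-1-j}\frac{\p}{\p x_j}.
\]
Then $\cH=\sum_a\cH^a$, where $\cH^a=\cI_{N-1}$.

\begin{theorem}\label{th2}
In each block choose constants $\varepsilon(z)=\sum_{j<N}\varepsilon_jz^j$. On a small coordinate box where $W(x_0,0)$ is finite and differs from $\varepsilon_0$, put
\[
S^a=\av{\sigma(x(z),z)},\qquad \sigma(x,z)=\int^x\sqrt{2(\varepsilon(z)-W(s,z))}\,ds .
\]
Let $E=\sum_a\av{\varepsilon(z)}$.

{\rm(a)} The $S^a$ are elementary functions, and $\sum_aS^a$ is a complete integral of the Hamilton--Jacobi equation $H=E$.

{\rm(b)} If $N\ge2$, the operators $\cI_j$ commute, and the general solution of the system $\cI_j\psi=\varepsilon_j\psi$, $0\le j<N$, is a linear combination of
\begin{equation}\label{psi}
\psi_\pm=\left(\varepsilon_0-W(x_0,0)\right)^{-N/4}\exp(\pm\rmi S^a).
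\end{equation}

{\rm(c)} If $N=1$, the system is the one-dimensional Schr\"odinger equation with the potential $\beta x^2-b'(0)x$ or $\frac14\beta x^2+4b(0)x^{-2}$. It is solved by confluent hypergeometric functions or their Bessel, Airy and elementary limits.

The products of these solutions over all blocks satisfy $\cH\psi=E\psi$.
\end{theorem}

\begin{proof}
We compute modulo $z^N$, and a prime now denotes $\p/\p x$. For any analytic $G(x,z)$ we have $\p G(x(z),z)/\p x_j=z^jG'(x(z),z)$, whence
\begin{equation}\label{rules}
D\av{G(x(z),z)}=G'(x(z),z),\qquad D\,G(x(z),z)=Nz^{N-1}G'(x_0,0).
\end{equation}
Write $\kappa=\sigma'(x(z),z)$ and $\kappa_0=\sigma'(x_0,0)\ne0$.

(a) By (\ref{rules}), $DS^a=\kappa$, so $\frac12(DS^a)^2+W=\varepsilon(z)$. The coefficient of $z^{N-1}$ is the Hamilton--Jacobi equation of the block. The matrix $\p^2S^a/\p x_j\p\varepsilon_k=\av{z^{j+k}/\kappa}$ is antitriangular with determinant $\pm\kappa_0^{-N}$, so the integral is complete.

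The function $S^a$ is a polynomial in $x_1,\dots,x_{N-1}$ whose coefficients are derivatives of $\sigma$ at $(x_0,0)$. For $a=\infty$, every Taylor coefficient of $\sigma$ in $z$ is the integral of a rational function of $s$ and of the square root of a polynomial of degree at most two. For finite $a$ the same holds in the variable $s^2$. Such integrals are elementary.

(b) For any function $A(x_0)$, (\ref{rules}) gives
\[
D^2(Ae^{\pm\rmi S^a})=\left(-\kappa^2A\pm\rmi z^{N-1}(2\kappa_0A'+N\kappa_0'A)+z^{2N-2}A''\right)e^{\pm\rmi S^a}.
\]
The last term vanishes because $2N-2\ge N$. The middle one vanishes for $A=\kappa_0^{-N/2}$. So the functions (\ref{psi}) solve the system exactly.

Conversely, $\cI_0\psi=\varepsilon_0\psi$ reads $\p^2\psi/\p x_{N-1}^2=-\kappa_0^2\psi$, and $S^a-\kappa_0x_{N-1}$ does not involve $x_{N-1}$. Hence $\psi=g_+\psi_++g_-\psi_-$ with $g_\pm$ independent of $x_{N-1}$, that is, with $Dg_\pm$ divisible by $z$. The system becomes
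\[
\sum_\pm\left(D^2g_\pm\pm2\rmi\kappa Dg_\pm\right)\psi_\pm=0 .
\]
The two brackets do not involve $x_{N-1}$, so each of them vanishes. If $z^k$ divides $Dg_\pm$ for some $k\ge1$, then $z^{2k}$ divides $D^2g_\pm$, and so $z^{k+1}$ divides $Dg_\pm$. Thus the $g_\pm$ are constant.

The commutator $[\cI_j,\cI_k]$ has the form $v\cdot\nabla+c$ and annihilates $\psi_\pm$ for all $\varepsilon$. Hence $v\cdot\nabla S^a=0$. By (a) the values of $\nabla S^a$ at a point fill an open set, so $v=0$, and then $c=0$.

Part (c) and the last assertion follow at once from (\ref{W}) and Proposition~\ref{split}.
\end{proof}

The operators $\cI_j$ take the place of the momenta of cyclic coordinates used in \cite{ser}. They remain available when no coordinate is cyclic.

\section{Time evolution and spectrum}

The solutions (\ref{psi}) are local and do not by themselves determine the spectrum. Now let $U$, the zeros of $f$ and the coordinates $x_j$ be real, and use Lebesgue measure in the $x_j$. The blocks act on different factors of a tensor product, so their evolution operators multiply and their energies add. Blocks of size one are textbook problems. We therefore fix a block with $N\ge2$, of one of the types
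\[
\mbox{(I)}\ a=\infty,\qquad\mbox{(II)}\ a\ne\infty,\ b=0,\qquad\mbox{(III)}\ a\ne\infty,\ b(0)>0 .
\]
The coordinate $x_0$ ranges over $J=\R$ for types (I) and (II), and over $J=(0,\infty)$ for type (III). In the remaining finite blocks the classical motion can reach the singularity $x_0=0$, and we do not study their self-adjoint extensions.

\subsection{Classical motion}

Hamilton's equations for (\ref{block}) are $\dot x(z)=p(z)$ and $\dot p(z)=-W'(x(z),z)$ modulo $z^N$. Their solutions are thus the Taylor polynomials in $z$ of solutions of $\ddot x=-W'(x,z)$, where $z$ is a small real parameter. For $z=0$ these solutions stay in $J$ for all time, so the flow of the block is complete.

The flow is also elementary. For finite $a$ a solution of energy $e$ satisfies
\begin{equation}\label{iso}
\frac{d^2}{dt^2}x^2=4e-2\beta x^2 .
\end{equation}
For $a=\infty$ and $z\ne0$ the same holds with $x+2/z$ in place of $x$ and with $e$ shifted by a constant.

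Let $\beta>0$. Put $\omega=\sqrt{2\beta}$ for types (I) and (III), and $\omega=\sqrt{\beta/2}$ for the harmonic type (II). By (\ref{iso}), {\em every motion of the block has period $T=2\pi/\omega$.} Let $x_*(z)$ be the minimum point of $W(\cdot,z)$ that is analytic at $z=0$, with $x_*(0)\in J$. Then $W''(x_*(0),0)=\omega^2$, and $E_*=\av{W(x_*(z),z)}$ equals
\begin{equation}\label{Estar}
\mbox{(I)}\ \ 2[z^{N+1}]\sqrt{\beta b(z)},\qquad\mbox{(II)}\ \ 0,\qquad\mbox{(III)}\ \ 2[z^{N-1}]\sqrt{\beta b(z)} .
\end{equation}

\subsection{Quantum motion}

Let $l=\lfloor N/2\rfloor$ and $\bar x=\sum_{j<N-l}x_jz^j$. Since $2(N-l)\ge N$, Taylor's formula gives
\[
\av{W(x(z),z)}=\av{W(\bar x,z)}+\sum_{j<l}x_{N-1-j}\,[z^j]W'(\bar x,z).
\]
Apply the Fourier transform in the variables $x_{N-1-j}$, $j<l$, which turns them into $\rmi\p/\p p_j$. With $w=(x_j,p_j)_{j<l}$ we obtain
\begin{equation}\label{mixed}
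\cH^a=-\rmi X+B(w),\qquad X=\sum_{j<l}\left(p_j\frac{\p}{\p x_j}-[z^j]W'(\bar x,z)\frac{\p}{\p p_j}\right).
\end{equation}
Here $X$ is a vector field on the $w$-space. Its flow $\Phi_t$ is the classical flow modulo $z^l$, so it is complete and preserves volume. For even $N$, $B(w)$ is the number $\av{W(\bar x,z)}$. For odd $N$ the wave function also depends on $x_l$, and
\[
B(w)=-\tfrac12\p^2/\p x_l^2+\av{W(\bar x,z)},
\]
where the potential has degree at most two in $x_l$.

Define $\cG(t,w)$ by $\rmi\p_t\cG=B(\Phi_tw)\cG$ and $\cG(0,w)=1$. For even $N$ it is the phase $\exp(-\rmi\int_0^tB(\Phi_sw)ds)$. For odd $N$ it is the Gaussian propagator of a forced oscillator with variable frequency. We use the following standard facts \cite{fol}. Real polynomials of degree at most two in $x_l$ and $-\rmi\p/\p x_l$ generate a unitary representation of a six-dimensional Lie group. Its smooth vectors are the Schwartz functions, and conjugation by it acts on Weyl symbols through the classical affine maps. The operator $\cG(t,w)$ represents an element of this group that depends smoothly on $(t,w)$.

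\begin{theorem}\label{th3}
Consider a block of type {\rm(I)}, {\rm(II)} or {\rm(III)} with $N\ge2$.

{\rm(a)} The operator $\cH^a$ is essentially self-adjoint on $C_0^\infty(J\times\R^{N-1})$. In the representation (\ref{mixed}),
\begin{equation}\label{evol}
\left(e^{-\rmi t\cH^a}\varphi\right)(\Phi_tw)=\cG(t,w)\varphi(w).
\end{equation}

{\rm(b)} If $\beta\le0$, its spectrum is purely absolutely continuous and fills $\R$.

{\rm(c)} If $\beta>0$, it has an orthonormal basis of Schwartz eigenfunctions. The eigenvalues are exactly
\begin{equation}\label{spec}
E_*+\omega\left(j+N/2\right),\qquad j\in\Z,
\end{equation}
with $E_*$ given by (\ref{Estar}), and each has infinite multiplicity.
\end{theorem}

\begin{proof}
(a) Let $\mathcal D$ consist of the smooth compactly supported functions of $w$, with values in the Schwartz functions of $x_l$ when $N$ is odd. Formula (\ref{evol}) defines a strongly continuous unitary group $\mathcal U_t$. It preserves $\mathcal D$ and has derivative $-\rmi\cH^a$ there. A generator is essentially self-adjoint on any dense invariant subspace of its domain \cite[Theorem VIII.10]{rsi}, so $\cH^a$ is essentially self-adjoint on $\mathcal D$.

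In the original variables, the elements of $\mathcal D$ are Schwartz functions with compact support in $x_0$. The potential is polynomial in the other variables, so cutting off approximates them in the graph norm by elements of $C_0^\infty$. The closure of $\cH^a|_{C_0^\infty}$ is therefore a symmetric extension of the self-adjoint generator, and coincides with it.

(b) By (\ref{evol}), multiplication by a bounded function $g(w)$ obeys
\begin{equation}\label{cov}
\mathcal U_t^{-1}g\,\mathcal U_t=g\circ\Phi_t .
\end{equation}
If $\beta\le0$, then for almost all $(x_0,p_0)$ we have $|x_0(t)|\to\infty$ as $t\to\pm\infty$. Let $-\tau(x_0,p_0)$ be the earliest time at which $|x_0(t)|$ attains its minimum. Then $\tau$ is measurable and $\tau\circ\Phi_t=\tau+t$. For $g=e^{\rmi s\tau}$, (\ref{cov}) is the Weyl commutation relation. By the Stone--von Neumann theorem, $\cH^a$ is unitarily equivalent to a direct sum of copies of $-\rmi\,d/d\tau$ on $L^2(\R)$.

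(c) Now $\Phi_T$ is the identity. We claim that $\cG(T,w)$ does not depend on $w$. Duhamel's formula gives
\[
\p_w\cG(T,w)=-\rmi\,\cG(T,w)\int_0^T\cG(t,w)^{-1}\,\p_w\!\left[B(\Phi_tw)\right]\cG(t,w)\,dt .
\]
The Weyl symbol of the integrand is $(\p_wB)\,\p_w\Phi_t$, evaluated along a classical motion of the block. Let $\zeta$ be the row of momenta conjugate to $w$, so that $H^a=\zeta X(w)+B$. Hamilton's equations give $\dot\zeta=-\zeta\,\p_wX-\p_wB$, and hence
\[
\frac{d}{dt}\left(\zeta\,\p_w\Phi_t\right)=-(\p_wB)\,\p_w\Phi_t .
\]
Since $\zeta(T)=\zeta(0)$ and $\p_w\Phi_T=1$, the integral vanishes. This proves the claim.

We may thus evaluate $\cG(T,w)$ at the fixed point $w_*$ of $\Phi_t$ given by $x=x_*(z)$ and $p=0$ modulo $z^l$. For even $N$ we have $B(w_*)=E_*$. For odd $N$,
\[
B(w_*)=E_*-\tfrac12\p^2/\p x_l^2+\tfrac12\omega^2\left(x_l-[z^l]x_*\right)^2 .
\]
In both cases $\mathcal U_T=(-1)^Ne^{-\rmi TE_*}$. So the spectrum is pure point and contained in (\ref{spec}).

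Let $\tau(x_0,p_0)$ now be the time elapsed since $x_0$ last reached its maximum. By (\ref{cov}), the unitary operator $e^{\rmi\omega\tau}$ shifts $\cH^a$ by $\omega$. Hence all the values (\ref{spec}) occur. Each eigenspace is invariant under bounded functions of $\frac12p_0^2+W(x_0,0)$. This multiplication operator has no eigenvectors, so the eigenspace is infinite-dimensional. Finally, the eigenprojections $T^{-1}\int_0^Te^{\rmi Et}\mathcal U_t\,dt$ preserve $\mathcal D$, and Gram--Schmidt orthogonalization yields an eigenbasis in $\mathcal D$.
\end{proof}

\section{Example: anharmonic oscillators}

Take $m=0$ and $H=E_{0,1}+V_1^{(k)}$ with $k\ge1$. Its potential is a polynomial of degree $k$ in the flat coordinates $r^j=x_{j-1}$. There are three regimes.
\begin{itemize}
\item For $n\ge k$ the system is solved by (\ref{psi}), and its spectrum is absolutely continuous.
\item For $n=k-1$ it is solved by (\ref{psi}), and its spectrum is pure point and equals $\sqrt2\,(\Z+n/2)$.
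\item For $2\le n\le k-2$ it has no additional integrals in the sense of Theorem~\ref{th1}.
\end{itemize}
The general theorem of \cite{ser} applies for $n\ge2k$.

\subsection{The cubic potential}

For $k=3$ and $n\ge3$ we have $W=z^{n-3}\left(-x+\frac34zx^2-\frac12z^2x^3\right)$ modulo $z^n$, so that
\[
\av{W}=-r^3+\tfrac32r^1r^2-\tfrac12(r^1)^3 .
\]
This is the model of \cite{ser}, and formula (\ref{psi}) covers all its dimensions at once. For $n=3$ the operators $\cI_0$ and $\cI_1$ are the operators $\mathcal I$ and $\mathcal K$ of that paper, and (\ref{psi}) accounts for the exponent $-3/4$ found there.

For $n=2$ we have $W=x^2-\frac12zx^3$ modulo $z^2$, and
\[
\cH=-\frac{\p^2}{\p r^1\p r^2}+2r^1r^2-\tfrac12(r^1)^3 .
\]
With $x=r^1$, (\ref{mixed}) reads $\cH=-\rmi X-\frac12x^3$, where $X=p\,\p_x-2x\,\p_p$. We have
\[
X\left(\tfrac14px^2+\tfrac1{12}p^3\right)=-\tfrac12x^3,\qquad X(p\pm\rmi\sqrt2x)=\pm\rmi\sqrt2\,(p\pm\rmi\sqrt2x).
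\]
So for every Schwartz function $g$ and $j=0,1,2,\dots$ the function
\[
\psi=\int_\R\left(p\pm\rmi\sqrt2\,r^1\right)^jg\!\left(p^2+2(r^1)^2\right)\exp\left(\rmi pr^2-\tfrac{\rmi}4p(r^1)^2-\tfrac{\rmi}{12}p^3\right)dp
\]
is square integrable and satisfies $\cH\psi=\pm\sqrt2\,j\,\psi$. Fourier expansion in the polar angle of $(p,\sqrt2x)$ shows that these functions span $L^2(\R^2)$.

\subsection{The quartic potential}

For $k=4$ and $n=3$, an example considered classically in \cite{bs}, we have $W=x^2-\frac12zx^3+\frac5{16}z^2x^4$ modulo $z^3$, and
\[
\cH=-\frac{\p^2}{\p r^1\p r^3}-\frac12\frac{\p^2}{\p(r^2)^2}+2r^1r^3+(r^2)^2-\frac32(r^1)^2r^2+\frac5{16}(r^1)^4 .
\]
None of the coordinates is cyclic. By Theorem~\ref{th3} this operator is essentially self-adjoint on $C_0^\infty(\R^3)$ and has a basis of bound states with the energies $\sqrt2\,(j+\frac12)$, $j\in\Z$.

\begin{thebibliography}{99}\small
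\bibitem{mpw} W. Miller Jr., S. Post and P. Winternitz, Classical and quantum superintegrability with applications, J. Phys. A 46 (2013) 423001.
\bibitem{ben} S. Benenti, Intrinsic characterization of the variable separation in the Hamilton--Jacobi equation, J. Math. Phys. 38 (1997) 6578.
\bibitem{ser} A. Sergyeyev, Exact solvability of superintegrable Benenti systems, J. Math. Phys. 48 (2007) 052114.
\bibitem{bs} M. B\l aszak and A. Sergyeyev, Maximal superintegrability of Benenti systems, J. Phys. A 38 (2005) L1; arXiv:nlin/0412018.
\bibitem{bm} M. B\l aszak and K. Marciniak, Classical and quantum superintegrability of St\"ackel systems, SIGMA 13 (2017) 008.
\bibitem{ts} A. V. Tsiganov, On the superintegrable Richelot systems, arXiv:0909.2923.
\bibitem{rich} F. Richelot, J. Reine Angew. Math. 23 (1842) 354.
\bibitem{jac} C. G. J. Jacobi, J. Reine Angew. Math. 32 (1846) 220.
\bibitem{kkm} E. G. Kalnins, J. M. Kress and W. Miller Jr., Nondegenerate 3D complex Euclidean superintegrable systems and algebraic varieties, arXiv:0708.3044.
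\bibitem{vol} A. Vollmer, Second-order superintegrable systems from semi-simple and nilpotent Frobenius structures, arXiv:2601.01978.
\bibitem{lau} M. Lau, Toda systems for Takiff algebras, arXiv:2207.06348.
\bibitem{bkm} A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, St\"ackel problem for non-diagonal Killing tensors: Yano--Patterson lifts, algebra of strong symmetries and quadratic in momenta integrals, arXiv:2512.17609.
\bibitem{rs} D. Robert and A. V. Smilga, Supersymmetry vs ghosts, J. Math. Phys. 49 (2008) 042104.
\bibitem{def} C. Deffayet, A. Fathe Jalali, A. Held, S. Mukohyama and A. Vikman, Unitary time evolution and vacuum for a quantum stable ghost, arXiv:2604.21823; Quantum mechanics with a ghost: counterexamples to spectral denseness, arXiv:2604.21826.
\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, {\em Singularities of Differentiable Maps}, Vol. II, Birkh\"auser, 1988.
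\bibitem{vps} M. van der Put and M. F. Singer, {\em Galois Theory of Linear Differential Equations}, Springer, 2003, Chapter 1 and Appendix D.
\bibitem{tho} G. Thompson, Killing tensors in spaces of constant curvature, J. Math. Phys. 27 (1986) 2693.
\bibitem{nat} M. B\l aszak and A. Sergyeyev, Natural coordinates for a class of Benenti systems, Phys. Lett. A 365 (2007) 28.
\bibitem{mb} K. Marciniak and M. B\l aszak, Flat coordinates of flat St\"ackel systems, Appl. Math. Comput. 268 (2015) 706.
\bibitem{fol} G. B. Folland, {\em Harmonic Analysis in Phase Space}, Princeton University Press, 1989, Chapter 4.
\bibitem{rsi} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics}, Vol. I, Academic Press, 1980.
\end{thebibliography}
\end{document}
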